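\documentclass[reprint,amsmath,amssymb,floatfix]{revtex4-2}
\newcommand*\mean[1]{\langle #1 \rangle}
\def\k{{\bf k}}

\begin{document}
\title{Ultimate limit of quasiparticle entanglement in dissipative quantum gases and the interaction quenches that reach it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly how much entanglement a time-dependent interaction can create between quasiparticles of opposite momenta in a damped superfluid. In the Bogoliubov-Langevin model that Chen, Khlebnikov, and Hung fitted to their experiment, we minimize every two-mode quadrature variance over all interaction waveforms within a given range. If enough attraction is available, the lowest density noise results from a modulational instability of one particular strength, followed by a single repulsive pulse. Otherwise it results from an explicit two-step cycle. The experiment reached 0.77 of the separability limit. With its couplings, temperature, damping, and wavenumber, we predict 0.40 after one cycle, below the Einstein-Podolsky-Rosen threshold of $1/2$, and prove that no waveform goes below 0.38. At a lower wavenumber the threshold is crossed even with the experimental ramp time.
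\end{abstract}
\maketitle

A quantum field in a changing background emits entangled pairs, while its environment erases their correlations. The balance between the two processes decides whether pair-production gives a marginal signature of quantumness or a usable resource, such as Einstein-Podolsky-Rosen (EPR) correlations \cite{reid}. Atomic superfluids are well suited to this question. Their interaction can be programmed in time, and their density noise witnesses phonon entanglement \cite{robertson}.

Chen, Khlebnikov, and Hung \cite{chen,tamura} produced pairs by a modulational instability (MI) in a 2D gas quenched to attraction. They observed density noise at $0.77(7)$ of the separability limit and named the EPR threshold $1/2$ as a goal. Entangled pairs have since been observed under periodic driving \cite{gondret}. Theory has treated sinusoidal modulation with damping \cite{busch,micheli}, optimized families of ramps \cite{agullo}, and bounded steady-state entanglement under feedback \cite{serafini}. For a single oscillator, squeezing by frequency jumps \cite{janszky,xin} or by an inverted potential \cite{romero,kremer} is well known, as is lossless optimal control \cite{galve,stefanatos}. Closest to our problem, Odajima \textit{et al.} \cite{odajima} bounded the kinetic temperature of a classical Brownian particle with bounded, nonnegative stiffness. They showed that the optimal stiffness takes only its extreme values and announced a tight bound. To our knowledge, the best entanglement that an arbitrary waveform can produce in a damped quantum gas has remained unknown.

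In this letter, we solve that problem in the model of Ref.~\cite{chen}, for any damping strength and without a rotating-wave approximation. We obtain the sharp lower limit on all two-mode quadratures, hence on both the density witness and the entanglement itself, together with protocols that approach it exponentially fast. The work is analytical. Apart from quoted measurements, all numbers are evaluations of the formulas below.

We describe a pair of modes by its density and phase quadratures, $\hat X=\hat a_\k+\hat a^\dag_{-\k}$ and $\hat P=-i(\hat a_\k-\hat a^\dag_{-\k})$, where $\hat a_{\pm\k}$ annihilate atoms. The density noise power spectrum is $S=\mean{\hat X^\dag\hat X}$, and we also define $R=\mean{\hat P^\dag\hat P}$ and $Q=\mathrm{Re}\mean{\hat X^\dag\hat P}$. The atoms couple to a vacuum bath at a rate $\Gamma_k=\eta\epsilon_k/\hbar$, where $\epsilon_k=\hbar^2k^2/2m$ and $\eta>0$. With a dot denoting the derivative in $s=\epsilon_kt/\hbar$, the model reads \cite{SM}
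\begin{align}
\dot S&=2Q-\eta(S-1),\nonumber\\
\dot Q&=R-wS-\eta Q,\label{mom}\\
\dot R&=-2wQ-\eta(R-1).\nonumber
\end{align}
Here $w=1+4\bar ng/k^2$, $\bar n$ is the mean density, and $g$ is the dimensionless interaction. MI occurs for $w<0$. We admit every piecewise continuous waveform $g(t)$, of any duration, in a range $[g_-,g_+]$ with $g_-\le0<g_+$. Thus $w\in[w_-,w_+]$ with $w_-\le1<w_+$.

To quantify entanglement, we use the variance of a general quadrature $u\hat X+v\hat P$,
\begin{equation}
V(u,v)=Su^2+2Quv+Rv^2 .
\end{equation}
For phonons at a final interaction $g_f\geq0$, with $C_k=w_f^{-1/2}$, we define
\begin{equation}
\tilde S=\frac{S}{C_k},\qquad \lambda=\min_{u,v}\frac{V(u,v)}{C_ku^2+v^2/C_k}\le\tilde S. \label{lam}
\end{equation}
The measured witness $\tilde S$ certifies entanglement below 1 \cite{duan} and EPR correlations below $1/2$. For the symmetric Gaussian states produced here, $\lambda<1$ fixes the logarithmic negativity $-\log_2\lambda$ and the entanglement of formation \cite{giedke}.

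Our result involves the elementary functions
\begin{gather}
q=\frac{\sqrt{\eta^2+4}-\eta}{2},\qquad \sigma_\pm=\frac{\eta^2+2+2w_\pm}{\eta^2+4w_\pm},\nonumber\\
s_+(y)=\int_y^\infty\!\frac{dx}{w_++x^2},\quad s_-(y)=\int_{-\infty}^y\!\frac{dx}{w_-+x^2},\nonumber\\
\Sigma_\pm(y)=\sigma_\pm+\frac{(\eta+2y)\sigma_\pm-\eta}{\eta-2y}\,e^{\mp\eta s_\pm(y)}, \label{Sig}
\end{gather}
where $\Sigma_-$ is defined by continuity at $w_-=-\eta^2/4$. They determine a switching point $y_*$. In regime I, $w_-\le-q^2$, we set $y_*=-q$. In regime II, $w_->-q^2$, $y_*$ is the unique root of $\Sigma_+=\Sigma_-$ in $(-q,y_m)$, where $y_m=\eta/2$ if $w_->0$ and $y_m=-\sqrt{-w_-}$ otherwise. In both regimes we put
\begin{equation}
S_*=\Sigma_+(y_*). \label{Sstar}
\end{equation}
Let $\Phi(y)$ be the solution of
\begin{equation}
(w+y^2)\Phi'=(2y-\eta)\Phi+\eta(1+y^2) \label{ode}
\end{equation}
with $w=w_-$ for $y<y_*$ and $w=w_+$ for $y>y_*$, subject to $\Phi'(y_*)=0$ and $\Phi/y^2\to S_*$ as $y\to\pm\infty$. Finally, let $U(u,v)=v^2\Phi(u/v)$, so that $U(u,0)=S_*u^2$.

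The function $U$ is the exact limit on squeezing \cite{SM}. \emph{If the initial variances obey $V_0\ge\kappa U$ for some $\kappa\in[0,1]$, then for every admissible waveform and at all times}
\begin{equation}
V(u,v)\ \ge\ \left[1-(1-\kappa)e^{-\Gamma_kt}\right]U(u,v). \label{main}
\end{equation}
\emph{Conversely, for each $(u,v)$ and any initial state with finite variances, admissible waveforms bring $V(u,v)$ arbitrarily close to $U(u,v)$.} Any state allows $\kappa=0$, and Gaussianity is not assumed. The sharp limits on the witness and on the entanglement are therefore
\begin{equation}
\tilde S_*=\frac{S_*}{C_k},\qquad \lambda_*=\inf_y\frac{\Phi(y)}{C_ky^2+1/C_k}. \label{limits}
\end{equation}

The protocols that reach $S_*$ are simple. In regime I, one holds the gas for a time $s_h$ at
\begin{equation}
g_*=-(1+q^2)\,k^2/4\bar n, \label{gstar}
\end{equation}
applies $g_+$ for a time $s_+=[\pi/2+\arctan(q/\sqrt{w_+})]/\sqrt{w_+}$, and quenches to $g_f$. This gives
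\begin{equation}
S=S_*+\frac{V_0(-q,1)-\eta q}{w_++q^2}\,e^{-\sqrt{\eta^2+4}\,s_h-\eta s_+}. \label{convI}
\end{equation}
In regime II, a cycle consists of $g_-$ for a time $s_-(y_*)$ followed by $g_+$ for a time $s_+(y_*)$. After $j$ cycles,
\begin{equation}
S=S_*+(S_0-S_*)\left[\frac{w_-+y_*^2}{w_++y_*^2}\,e^{-\eta(s_-+s_+)}\right]^j. \label{convII}
\end{equation}
This resembles repeated frequency jumps \cite{janszky}, but the optimal durations generally differ from quarter periods.

The two steps have distinct roles. MI squeezes a fixed combination of density and phase. The repulsive pulse turns that combination into the density quickly and compresses it further. At fixed $g_+$, $S_*$ is strictly smaller in regime I than anywhere in regime II, so the lowest density noise requires an actual instability. Attraction beyond $g_*$ does not lower it further. The optimal control then lies inside the allowed range, which does not happen in the problem of Ref.~\cite{odajima}. For strong repulsion in regime I, the witness and the entanglement follow different laws \cite{SM},
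\begin{equation}
\tilde S_*\simeq\frac{\pi\eta}{4C_k}\,w_+^{-1/2},\qquad \lambda_*\simeq\frac{\eta}{C_k}\Big(\frac{3q}{4}\Big)^{1/3}w_+^{-2/3}. \label{scaling}
\end{equation}

\begin{table}[t]
\caption{Limits on the density witness for the parameters of Ref.~\cite{chen}. The lower block describes the optimal cycle in $[g_\mathrm{MI},g_i]$, started from equilibrium at $g_i$ and 8~nK. The first wavenumber is $k_c=2\sqrt{\bar n|g_\mathrm{MI}|}$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
$k$ ($1/\mu$m) & 1.48 & 1.8 & 2.2\\ \hline
$\tilde S_*$ for $g\le g_f$ & 0.71 & 0.72 & 0.73\\
$\tilde S_*$ for $0\le g\le g_i$ & 0.28 & 0.34 & 0.41\\
$\tilde S_*$ for $g_\mathrm{MI}\le g\le g_i$ & 0.25 & 0.31 & 0.38\\
$\tilde S_*$ for $g\le g_i$ & 0.25 & 0.29 & 0.35\\ \hline
$y_*$ & $-0.426$ & $-0.291$ & $-0.208$\\
Time at $g_\mathrm{MI}$ (ms) & 4.5 & 2.5 & 1.5\\
Time at $g_i$ (ms) & 1.4 & 1.1 & 0.8\\
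$\tilde S$ after one cycle & 0.26 & 0.32 & 0.40
\end{tabular}
\end{ruledtabular}
\end{table}

To compare with experiment, we take the cesium parameters of Ref.~\cite{chen}: $\bar n=21/\mu$m$^2$, $g_i=0.127$, $g_\mathrm{MI}=-0.026$, $g_f=0.007$, $T=8$~nK, and $\eta=0.5$. The first row of Table~\ref{tab} covers protocols of the type used there, in which $g$ never exceeds $g_f$ after the initial quench. Its value at $k=2.2/\mu$m, 0.73, is close to the measured $0.77(7)$. Even allowing for the squeezing already present in the initial state, Eq.~(\ref{main}) gives $\tilde S>0.53$ at all three wavenumbers \cite{SM}. No strength, shape, or duration of attraction can then bring this witness to the EPR threshold. The obstacle is the readout: a hold at $g_*$ yields $\lambda\lesssim0.24$, but loss degrades this squeezing before it appears in the density.

Returning briefly to $g_i$ removes the obstacle. At $k=2.2/\mu$m, 1.5~ms at $g_\mathrm{MI}$ followed by 0.8~ms at $g_i$ gives $\tilde S=0.40$. The initial state has $\kappa=1$ for this range, so no waveform in it can give less than 0.38. The logarithmic negativity certified by the witness is 1.3, compared with 0.4 for $\tilde S=0.77$.

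Sudden switching is not essential. Consider linear ramps lasting the experimental 0.8~ms. We ramp from $g_i$ to $g_\mathrm{MI}$, hold for 2~ms, ramp back to $g_i$, hold for 0.3~ms, and ramp to $g_f$. This gives $\tilde S<0.43$ at $k=k_c$ \cite{SM}.

These predictions inherit the assumptions of the model. Quasiparticle interactions enter only through $\Gamma_k$, so a protocol must end while the depletion is small. The value $\eta=0.5$ was fitted at $g_\mathrm{MI}$, and its use at $g_i$ is an extrapolation. If the actual loss is larger, even in a time-dependent way, the bound for $\kappa=1$ still holds but need not be reached. A bath occupation $n_b$ multiplies $U$ by $2n_b+1$. Finally, the optimal timing depends on $k$.

In summary, we have found the largest pair entanglement and the lowest density noise that bounded interaction control can produce in a damped Bogoliubov gas, together with optimal protocols. Within the model, a quench to attraction and back to weak repulsion cannot bring the density witness to the EPR threshold at the parameters considered, while one added repulsive pulse does. Optimizing a single waveform over a band of momenta, as needed for entanglement between spatial regions, remains open.

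\begin{thebibliography}{99}
\bibitem{reid} M. D. Reid, Phys. Rev. A \textbf{40}, 913 (1989).
\bibitem{robertson} S. Robertson, F. Michel, and R. Parentani, Phys. Rev. D \textbf{95}, 065020 (2017); \textbf{96}, 045012 (2017).
\bibitem{chen} C.-A. Chen, S. Khlebnikov, and C.-L. Hung, Phys. Rev. Lett. \textbf{127}, 060404 (2021); arXiv:2102.11215.
\bibitem{tamura} For a review, see H. Tamura and C.-L. Hung, arXiv:2604.13370.
\bibitem{gondret} V. Gondret \textit{et al.}, arXiv:2506.22024.
\bibitem{busch} X. Busch, R. Parentani, and S. Robertson, Phys. Rev. A \textbf{89}, 063606 (2014).
\bibitem{micheli} A. Micheli and S. Robertson, arXiv:2412.07506.
\bibitem{agullo} I. Agullo, A. Delhom, and \'A. Parra-L\'opez, arXiv:2411.09596.
\bibitem{serafini} A. Serafini and S. Mancini, Phys. Rev. Lett. \textbf{104}, 220501 (2010).
\bibitem{janszky} J. Janszky and P. Adam, Phys. Rev. A \textbf{46}, 6091 (1992).
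\bibitem{xin} M. Xin, W. S. Leong, Z. Chen, Y. Wang, and S.-Y. Lan, arXiv:2110.00253.
\bibitem{romero} O. Romero-Isart, New J. Phys. \textbf{19}, 123029 (2017).
\bibitem{kremer} O. Schmitt Kremer, L. Dania, L. Novotny, and M. Frimmer, arXiv:2609.12833.
\bibitem{galve} F. Galve and E. Lutz, Phys. Rev. A \textbf{79}, 032327 (2009).
\bibitem{stefanatos} D. Stefanatos, J. Ruths, and J.-S. Li, Phys. Rev. A \textbf{82}, 063422 (2010).
\bibitem{odajima} H. Odajima, R. Honma, A. Dechant, and T. Van Vu, arXiv:2612.38915.
\bibitem{SM} See the Supplementary information below.
\bibitem{duan} L.-M. Duan, G. Giedke, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. \textbf{84}, 2722 (2000); R. Simon, \textit{ibid.} \textbf{84}, 2726 (2000).
\bibitem{giedke} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002); G. Giedke \textit{et al.}, Phys. Rev. Lett. \textbf{91}, 107901 (2003).
\bibitem{control} F. Colonius and W. Kliemann, \textit{The Dynamics of Control} (Birkh\"auser, 2000); M. Bardi and I. Capuzzo-Dolcetta, \textit{Optimal Control and Viscosity Solutions of Hamilton-Jacobi-Bellman Equations} (Birkh\"auser, 1997).
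\end{thebibliography}

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section*{Supplementary information}

\subsection*{Moment equations and entanglement criteria}
In our variables, the quantum Langevin equations of Ref.~\cite{chen} are
\begin{equation}
\dot{\hat X}=\hat P-\tfrac{\eta}{2}\hat X-\sqrt\eta\,(\hat b_1+\hat b_2^\dag),\qquad
\dot{\hat P}=-w\hat X-\tfrac{\eta}{2}\hat P+i\sqrt\eta\,(\hat b_1-\hat b_2^\dag).
\end{equation}
The only nonzero noise correlators are $\mean{\hat b_j(s)\hat b_j^\dag(s')}=\delta(s-s')$. The noise adds $\eta$ to both $\dot S$ and $\dot R$. Its contribution to the derivative of $\mean{\hat X^\dag\hat P}$ is imaginary and drops out of $\dot Q$. This gives Eq.~(\ref{mom}). A thermal bath multiplies the two source terms by $2n_b+1$, which can be absorbed by rescaling $V$.

In terms of the phonon operators $\hat\alpha_{\pm\k}$ at $g_f$,
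\[
u\hat X+v\hat P=z\,\hat\alpha_\k+z^*\hat\alpha^\dag_{-\k},\qquad z=u\sqrt{C_k}-iv/\sqrt{C_k}.
\]
Minimizing over the phase of $z$ gives $\lambda=1+\bar N_k-\Delta N_k$, where $\bar N_k$ is the phonon number in the two modes and $\Delta N_k=2|\mean{\hat\alpha_\k\hat\alpha_{-\k}}|$. For a homogeneous Gaussian state with equal populations, this is the smallest symplectic eigenvalue of the partially transposed covariance matrix, in vacuum units. With canonical phonon quadratures, $\mean{(\hat x_\k+\hat x_{-\k})^2}+\mean{(\hat p_\k-\hat p_{-\k})^2}=2\tilde S$. The product of the two inference variances is thus at most $\tilde S^2$, and Reid's criterion \cite{reid}, that it be below $1/4$, holds when $\tilde S<1/2$.

\subsection*{Evolution of a tracked quadrature}
We use two standard tools of control theory, projection onto directions and verification of a Bellman inequality \cite{control}. Let the coefficients of the quadrature evolve as
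\begin{equation}
\dot u=wv,\qquad \dot v=-u,\qquad\text{so that}\qquad \dot y=w+y^2\quad\text{for } y=u/v. \label{flow}
\end{equation}
Any final $(u,v)$ lies on such a trajectory. Substituting Eq.~(\ref{mom}), all terms without $\eta$ cancel:
\begin{equation}
\frac{d}{ds}V(u,v)=\eta\,(u^2+v^2-V). \label{track}
\end{equation}
For any differentiable $\Phi$,
\begin{equation}
\frac{d}{ds}\left[v^2\Phi(y)\right]=v^2\left[(w+y^2)\Phi'-2y\Phi\right]. \label{chain}
\end{equation}
Hence $v^2\Phi$ obeys Eq.~(\ref{track}) exactly when $\Phi$ obeys Eq.~(\ref{ode}). For $y<\eta/2$, the right side of Eq.~(\ref{ode}) equals $(\eta-2y)(h-\Phi)$, where
\begin{equation}
h(y)=\frac{\eta(1+y^2)}{\eta-2y},\qquad h'(y)=\frac{2\eta\,(y+q)(q+\eta-y)}{(\eta-2y)^2},\qquad h(-q)=\eta q. \label{h}
\end{equation}
We have used $q^2+\eta q=1$. Note that $h'$ has the sign of $y+q$.

At constant $w\neq-\eta^2/4$, Eq.~(\ref{mom}) has the stationary solution
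\begin{equation}
S=\sigma=\frac{\eta^2+2+2w}{\eta^2+4w},\qquad Q=\frac\eta2(\sigma-1),\qquad R=1+w(1-\sigma). \label{stat}
\end{equation}
We call its quadratic form $V^{(w)}$. Then $p(y)=V^{(w)}(y,1)$ solves Eq.~(\ref{ode}), and the general solution is
\begin{equation}
\Phi=p+c\,\varphi,\qquad \varphi(y)=(w+y^2)\exp\Big[-\eta\int^y\frac{dx}{w+x^2}\Big]. \label{gen}
\end{equation}
For $w=w_\pm$ we normalize $\varphi=(w_\pm+y^2)e^{\pm\eta s_\pm(y)}$, so that $\Phi/y^2\to\sigma_\pm+c$ at $\pm\infty$. The solution with zero slope at a point $y$ passes through $h(y)$ and has $c=(h-p)/\varphi$. Equation~(\ref{ode}) for $p$ gives $h-p=(w+y^2)p'/(\eta-2y)$, with $p'=(\eta+2y)\sigma-\eta$. The limit $\sigma_\pm+c$ is therefore $\Sigma_\pm(y)$ of Eq.~(\ref{Sig}). Differentiating $c$ and using $\varphi'/\varphi=(2y-\eta)/(w+y^2)$, we find
\begin{equation}
\Sigma_\pm'(y)=\frac{h'(y)}{\varphi(y)}=\frac{h'(y)\,e^{\mp\eta s_\pm(y)}}{w_\pm+y^2}. \label{dSig}
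\end{equation}
The case $w_-=-\eta^2/4$ follows by continuity, since $\Sigma_-$ is obtained by integrating Eqs.~(\ref{flow}) and (\ref{track}) over a finite time.

\subsection*{Switching point}
Let $G$ solve Eq.~(\ref{track}), and put $Z=G-\eta qv^2$. Then
\begin{equation}
\dot Z=-\eta Z+\eta(u+qv)^2. \label{Z}
\end{equation}
Start from $(u,v)=(-q,1)$ with $G=h(-q)$, that is, $Z=0$. Integrating forward with $w_+$ until $v=0$ gives $\Sigma_+(-q)>0$. In regime II we can also integrate backward with $w_-$ until $v=0$, which gives $\Sigma_-(-q)<0$. On $(-q,y_m)$, Eq.~(\ref{dSig}) implies
\[
(\Sigma_--\Sigma_+)'\ \ge\ \frac{(w_+-w_-)\,h'(y)}{(w_-+y^2)(w_++y^2)}\ >0 .
\]
The integral of this bound diverges at $y_m$. For $w_->0$ this is because $h\to\infty$. For $w_-\le0$ it is because $w_-+y^2$ vanishes while $h'(y_m)>0$. Thus the root $y_*$ exists and is unique. Since $\Sigma_+$ increases for $y>-q$, $S_*$ is positive in both regimes and strictly larger in regime II than in regime I.

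\subsection*{Shape of the limiting variance}
We now show that $\Phi$ is continuously differentiable, with
\begin{equation}
\Phi'\le0\quad (y<y_*),\qquad \Phi'\ge0\quad(y>y_*). \label{sign}
\end{equation}
It follows in particular that $\Phi\geq h(y_*)>0$. Differentiating Eq.~(\ref{ode}) on either branch gives
\begin{equation}
(w+y^2)\Phi''+\eta\Phi'=2(\Phi+\eta y). \label{d2}
\end{equation}
At a zero of $\Phi'$ with $y<\eta/2$ we have $\Phi=h$, and this becomes
\begin{equation}
(w+y^2)\Phi''=(\eta-2y)\,h'(y). \label{crit}
\end{equation}
If that zero is at $y=-q$ and $w\ne-q^2$, then $\Phi''=0$, and one more derivative gives $(w+q^2)\Phi'''=2\eta$.

First take $y>y_*$, in either regime. These relations give $\Phi'>0$ just to the right of $y_*$. Suppose $\Phi'$ has a first zero $y_1>y_*$. Then $\Phi(y_1)>0$, so Eq.~(\ref{ode}) forces $y_1<\eta/2$. Equation~(\ref{crit}) gives $\Phi''(y_1)>0$, which is impossible when $\Phi'$ reaches zero from above.

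Next take $y<y_*$ in regime II, where $w_-+y^2>0$. Since $\Phi\sim S_*y^2$, Eq.~(\ref{ode}) gives $\Phi'<0$ near $-\infty$. If $\Phi'>0$ on a maximal interval $(y_1,y_2)$, then $\Phi'$ vanishes at both ends and $\Phi''(y_1)\ge0\ge\Phi''(y_2)$. Equation~(\ref{crit}) would require $y_1\ge-q\ge y_2$, a contradiction.

Finally take $y<-q$ in regime I, where Eq.~(\ref{ode}) is singular at $y_0=-\sqrt{-w_-}\le-q$. On $(-\infty,y_0)$, $\Phi$ is fixed by its behavior at $-\infty$ and starts with $\Phi'<0$. A first zero of $\Phi'$ would need $\Phi''\ge0$, whereas Eq.~(\ref{crit}) gives $\Phi''<0$. On $(y_0,-q)$, if nonempty, $\Phi$ is fixed by $\Phi(-q)=\eta q$ and $w_-+y^2<0$. Here $\Phi'''(-q)<0$, so $\Phi'<0$ just to the left of $-q$. The nearest zero to the left would need $\Phi''\le0$, whereas Eq.~(\ref{crit}) gives $\Phi''>0$.

It remains to join the pieces at $y_0$. The flow $\dot y=w_-+y^2$ approaches $y_0$ from both intervals as $s\to\infty$. Along it, Eqs.~(\ref{ode}) and (\ref{d2}) read
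\[
\frac{d\Phi}{ds}=(2y-\eta)\Phi+\eta(1+y^2),\qquad \frac{d\Phi'}{ds}=-\eta\Phi'+2(\Phi+\eta y).
\]
Both are damped linear equations with convergent coefficients. Hence $\Phi\to h(y_0)$ and $\Phi'\to2[h(y_0)+\eta y_0]/\eta$ from either side. If $y_0=-q$, these limits are $\eta q$ and $0$, matching the right branch. This completes the proof of Eq.~(\ref{sign}).

\subsection*{Proof of the bound and of its attainment}
Let $w_o(y)$ equal $w_-$ for $y<y_*$ and $w_+$ for $y\geq y_*$. For an arbitrary admissible $w(s)$, Eqs.~(\ref{chain}), (\ref{ode}), and (\ref{sign}) give
\begin{equation}
\dot U=\eta\,(u^2+v^2-U)-L,\qquad L=v^2\,[w_o(y)-w]\,\Phi'(y)\ \ge0. \label{bellman}
\end{equation}
This holds wherever $v\ne0$. The zeros of $v$ are isolated, because $\dot v=-u\neq0$ there, and $U$ is continuous across them. We may therefore integrate through them. Subtracting Eq.~(\ref{bellman}) from Eq.~(\ref{track}) yields the exact excess of any protocol,
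\begin{equation}
(V-U)\big|_s=e^{-\eta s}(V-U)\big|_0+\int_0^se^{-\eta(s-s')}L\,ds'. \label{excess}
\end{equation}
This proves Eq.~(\ref{main}) for $\kappa=1$.

Now apply Eq.~(\ref{excess}) to the stationary form $V^{(w)}$ at an admissible constant $w>0$. Trajectories are then bounded. Fixing the final $(u,v)$ and letting $s\to\infty$, we obtain
\begin{equation}
U\le V^{(w)},\qquad\text{and in particular}\qquad U\le V^{(1)}=u^2+v^2. \label{upper}
\end{equation}
For general $\kappa$, put $K(s)=1-(1-\kappa)e^{-\eta s}$ and $D=V-KU$. Since $\dot K=\eta(1-K)$,
\[
\dot D=-\eta D+\eta(1-K)(u^2+v^2-U)+KL\ \ge-\eta D .
\]
Thus $D(0)\ge0$ implies $D\ge0$, which is Eq.~(\ref{main}). If the actual loss is $\eta_1(s)\ge\eta$, Eqs.~(\ref{bellman}) and (\ref{upper}) give $\dot U\le\eta_1(u^2+v^2-U)$, so $V\ge U$ is still preserved.

To attain the bound, we run Eq.~(\ref{flow}) backward from the desired $(u,v)$ with $w=w_o(y)$. The resulting $w(s)$ is a predetermined waveform with $L=0$.

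In regime II, $y$ repeatedly traverses the real line, with period $s_-+s_+$. The quantity $u^2+wv^2$ is conserved during each step. Between successive zeros of $v$, $u^2$ therefore grows forward in time by the factor $(w_++y_*^2)/(w_-+y_*^2)>1$.

In regime I, the backward trajectory from any $y\ne y_0$ reaches $-q$ in a finite time, passing through infinity if $y<y_0$. We keep it there at all earlier times by choosing $w=-q^2$. Then $L=0$ because $\Phi'(-q)=0$, and $v\propto e^{qs}$. For $y=y_0$ we simply hold $w=w_-$.

In every case the initial $(u,v)$ stays bounded as the duration grows, so Eq.~(\ref{excess}) gives $V\to U$ exponentially. For the final quadrature $(1,0)$, the growth factors just found turn Eq.~(\ref{excess}) into Eqs.~(\ref{convI}) and (\ref{convII}), where we use $\eta+2q=\sqrt{\eta^2+4}$. The hold at $g_*$ alone gives $V(-q,1)\to\eta q$, so that asymptotically $\lambda\le\eta q/(C_kq^2+1/C_k)$. This is the value 0.24 quoted in the text.

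\subsection*{Strong repulsion}
Consider regime I with $w_+\to\infty$ and the other parameters fixed. Then $\sigma_+=1/2+O(1/w_+)$ and $s_+(-q)=\pi/(2\sqrt{w_+})+O(1/w_+)$. Hence $S_*=(1-e^{-\eta s_+})/2+O(1/w_+)$, which gives the first law in Eq.~(\ref{scaling}).

For $y\ge-q$, solving Eq.~(\ref{ode}) gives
\[
\Phi(y)=\eta q+\eta\,(w_++y^2)\int_{-q}^y e^{-\eta[s_+(x)-s_+(y)]}\frac{(x+q)^2}{(w_++x^2)^2}\,dx,
\]
and the exponential tends to 1 uniformly. With $y=\xi w_+^{1/3}$, the ratio in Eq.~(\ref{limits}) multiplied by $w_+^{2/3}$ tends to $(\eta/C_k)(q/\xi^2+\xi/3)$, locally uniformly in $\xi>0$. Its minimum, at $\xi^3=6q$, gives the second law.

No other range of $y$ competes. Small $\xi$ is excluded by $\Phi\ge\eta q$. Large $\xi$ is excluded because the integral bounds $\Phi/y^2$ below by a constant times $\min(y/w_+,w_+^{-1/2})$. For $y<-q$, the ratio $\rho=U/(u^2+v^2)$ obeys $\dot\rho\ge\eta-(\eta+1-w_-)\rho$ along the $w_-$ flow, starting from $S_*$ or from $\eta q/(1+q^2)$. It therefore stays above a constant times $w_+^{-1/2}$.

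\subsection*{Initial state and finite ramps}
For cesium, $\hbar/m=477.8~\mu$m$^2$/s, and $k_BT/\hbar=1047$/s at 8~nK. Equilibrium at $g_i$ has
\[
V_0=\nu\left(u^2/\sqrt{w_i}+\sqrt{w_i}\,v^2\right),\qquad \nu=\coth\left(\epsilon_k\sqrt{w_i}/2k_BT\right).
\]
For the three columns of Table~\ref{tab}, $w_i=5.885,\,4.293,\,3.204$ and $\nu=1.85,\,1.55,\,1.32$, so $S_0=0.763,\,0.749,\,0.738$. The final basis has $1/C_k=1.127,\,1.087,\,1.059$. By Eq.~(\ref{upper}), $\kappa=S_0$ is allowed for any range. For $g\le g_f$ this gives $\tilde S\ge S_0\tilde S_*>0.53$.

If $g_+=g_i$, then $\kappa=1$ is allowed whenever $V_0\ge V^{(w_i)}$. Diagonalizing Eq.~(\ref{stat}) in the phonon basis at $g_i$, this condition becomes
\[
\nu\ \ge\ \frac{1}{2\sqrt{w_i}}\left[1+w_i+\frac{\eta\,(w_i-1)}{\sqrt{\eta^2+4w_i}}\right]=1.52,\ 1.37,\ 1.26,
\]
which holds in all three cases.

For the ramped protocol at $k=k_c$, we have $\epsilon_k/\hbar=521.8$/s, $w_\mathrm{MI}=0$, and $w_f=1.269$. Each ramp lasts $\delta=0.4174$. Let $r$ be the time counted backward from the end, so that $d^2v/dr^2=-wv$ and $u=dv/dr$, with $(u,v)=(1,0)$ at $r=0$. For a total duration $r_1$, Eq.~(\ref{track}) gives
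\begin{equation}
S=\int_0^{r_1}\eta e^{-\eta r}(u^2+v^2)\,dr+e^{-\eta r_1}V_0\big(u(r_1),v(r_1)\big). \label{ramp}
\end{equation}
On a ramp, write $\delta^2w=A+Bx$, where $x\in[0,1]$ is the elapsed fraction in $r$. Then $v=\sum c_nx^n$, with
\[
c_{n+2}=-\frac{Ac_n+Bc_{n-1}}{(n+1)(n+2)},\qquad c_{-1}=0.
\]
In backward order, $(A,B)=(0.2212,0.8043)$, $(1.0254,-1.0254)$, and $(0,1.0254)$. Terms beyond $n=11$ change $u$ and $v$ by less than $10^{-4}$. The holds are elementary. We obtain the following values.
\begin{center}
\begin{tabular}{lcccc}
\hline\hline
Segment & \ Largest $r$\ & \ $(u,v)$ there\ & \ Bound on $u^2+v^2$\ & \ Bound on integral\\ \hline
Ramp $g_i\to g_f$ & 0.417 & $(0.641,\,0.375)$ & 1 & 0.189\\
Hold at $g_i$ & 0.574 & $(0.258,\,0.447)$ & 0.56 & 0.035\\
Ramp $g_\mathrm{MI}\to g_i$ & 0.991 & $(-0.297,\,0.399)$ & 0.37 & 0.053\\
Hold at $g_\mathrm{MI}$ & 2.035 & $(-0.297,\,0.089)$ & 0.25 & 0.062\\
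Ramp $g_i\to g_\mathrm{MI}$ & 2.452 & $(-0.302,\,-0.039)$ & 0.16 & 0.011\\
\hline\hline
\end{tabular}
\end{center}
The bounds follow from the endpoint values. Since $w\le w_i$, Sturm comparison gives $u>0$ for $r<\pi/(2\sqrt{w_i})\approx0.65$ and $v>0$ for $0<r<1.29$. In the first two segments $w>1$, so $u^2+v^2$ decreases with $r$. In the third, $v$ is concave, so $|u|<0.30$ and $0<v<0.40+0.30\,\delta$. In the fourth, $u$ is constant and $v$ is linear. In the fifth, $u^2+wv^2$ increases with $r$ to about $0.100$, so $|u|<0.32$ and $|v|<0.09+0.32\,\delta$.

The last term of Eq.~(\ref{ramp}) is below 0.023. Adding all contributions gives $S<0.373$, and hence $\tilde S<0.43$.

\end{document}
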